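\documentclass[11pt]{amsart}
\usepackage[text={450pt,660pt},centering]{geometry}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\a}{\mathbf{a}}
\renewcommand{\b}{\mathbf{b}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\var}{Var}

\begin{document}

\title[The thermodynamic limit of random-field random surfaces]{The thermodynamic limit of random-field random surfaces: dimension three, asymmetric disorder and optimal rates}
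\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the uniformly convex $\nabla\phi$ model in an i.i.d.\ external field with mean zero and finite variance. We prove that, for almost every field, the Dirichlet measures on boxes of side length $L\to\infty$ converge at the level of gradients in all dimensions $d\geq3$, and at the level of heights in all dimensions $d\geq5$. This settles a question of Cotar and K\"ulske. Dario had proved convergence for symmetric fields and $d\geq4$ (respectively $d\geq 5$), with an unspecified algebraic rate. We also determine the rate. For gradients it is $L^{1-d/2}$, if the field is symmetric or $d\in\{3,4\}$. For heights it is $L^{2-d/2}$, if the field is symmetric. Matching lower bounds hold for every potential.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The model and the main results}

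A random-field random surface is an effective interface $\phi:\Zd\to\R$ whose gradient is penalised by a potential $V$, and which is pulled at each site by a frozen random force $\eta$. For a finite set $\Lambda\subseteq\Zd$, its law with Dirichlet boundary condition is
\[
\mu^\eta_\Lambda(d\phi):=\frac1{Z^\eta_\Lambda}\exp\Big(-\sum_{e}V(\nabla\phi(e))+\lambda\sum_{x\in\Lambda}\eta(x)\phi(x)\Big)\prod_{x\in\Lambda}d\phi(x),\qquad \phi=0\text{ outside }\Lambda ,
\]
where the first sum runs over the unoriented edges meeting $\Lambda$. Throughout, $d\geq3$, $\lambda>0$, and
\begin{itemize}
\item $V\in C^2(\R)$ is even and $0<c_-\leq V''\leq c_+<\infty$;
\item the variables $\eta(x)$ are i.i.d., with $\E[\eta(0)]=0$ and $\E[\eta(0)^2]=1$.
\end{itemize}

Let $\Lambda_L:=[-L,L]^d\cap\Zd$. Cotar and K\"ulske~\cite{CK12} constructed infinite-volume gradient states by averaging finite-volume measures over translations, and discussed whether the measures $\mu^\eta_{\Lambda_L}$ themselves converge. The Gaussian case suggests that the gradients converge when $d\geq3$ and the heights when $d\geq5$. Dario~\cite{D} proved this for symmetric laws of $\eta(0)$, except for the gradients in dimension three. We prove it in full, and we quantify the convergence.

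Write $\nabla\phi(x):=(\phi(x+\e_i)-\phi(x))_{1\leq i\leq d}$, and let $\tau_y$ be the shift $\tau_y\eta=\eta(\cdot+y)$. A \emph{translation-covariant (gradient) Gibbs measure} is a measurable family $\mu^\eta$ of laws of a surface (of its gradient) which, for almost every $\eta$, satisfies the Dobrushin--Lanford--Ruelle (DLR) equations and $\mu^{\tau_y\eta}=(\tau_y)_*\mu^\eta$ for all $y$. Weak convergence is tested against bounded continuous local functions. Our rates are expressed through
\[
\rho(L):=\begin{cases}L^{2-d/2}&\text{if the law of $\eta(0)$ is symmetric or } d\leq4,\\ L^{-\gamma}&\text{otherwise,}\end{cases}
\]
where $\gamma=\gamma(d,c_-,c_+)\in(0,\frac14]$ is fixed in Section~\ref{s.glue}. In all cases $L^{2-d/2}\leq\rho(L)\leq L^{1/2}$.

\begin{theorem}[Gradient Gibbs states in $d\geq3$]\label{t.grad}
Let $d\geq3$. For almost every $\eta$, the law of $\nabla\phi$ under $\mu^\eta_{\Lambda_L}$ converges weakly as $L\to\infty$ to a translation-covariant gradient Gibbs measure $\mu^\eta_\nabla$. There are couplings $\kappa_L^\eta$ of these two laws such that
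\[
\D_L(x):=\Big(\int|\chi_0(x)-\chi_1(x)|^2\,\kappa^\eta_L(d\chi_0,d\chi_1)\Big)^{1/2}
\]
has the following properties.
\begin{enumerate}
\item[(i)] \emph{Rate of convergence.} Let $q\in[2,\frac{2d}{d-2}]$ be such that $\E|\eta(0)|^q<\infty$ (so $q=2$ is always allowed), and let $p:=q(d-2)/d$. Then, for all $L\geq1$,
\[
\sup_{x\in\Lambda_{L/2}}\E\big[\D_L(x)^p\big]^{1/p}\leq C\rho(L)/L .
\]
\item[(ii)] \emph{Almost sure rate.} Almost surely, $\D_L(x)=O(L^{\ep-1}\rho(L))$ for all $x\in\Zd$ and $\ep>0$.
\item[(iii)] \emph{Averaged and uniform bounds.} The average of $\E[\D_L(x)^2]$ over $x\in\Lambda_{L/2}$ is at most $C\rho(L)^2/L^2$. If $d\geq4$, then, for some $\alpha=\alpha(d,c_-,c_+)>0$,
\[
\E\int\sup_{x\in\Lambda_{L/2}}|\chi_0(x)-\chi_1(x)|^2\,d\kappa^\eta_L\leq CL^{-2\alpha}\rho(L)^2 .
\]
\item[(iv)] \emph{Optimality.} For every choice of couplings and all $L\geq 1$, $\ \P(\D_L(0)\geq cL^{1-d/2})\geq c$.
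\end{enumerate}
\end{theorem}

\begin{theorem}[Gibbs states in $d\geq5$]\label{t.height}
Let $d\geq5$. For almost every $\eta$, the measure $\mu^\eta_{\Lambda_L}$ converges weakly as $L\to\infty$ to a translation-covariant Gibbs measure $\mu^\eta$. There are couplings $\kappa_L^\eta$ of $\mu^\eta_{\Lambda_L}$ and $\mu^\eta$ such that, for all $L\geq1$,
\[
cL^{4-d}\leq\E\Big|\int\phi(0)\,d\mu^\eta_{\Lambda_L}-\int\phi(0)\,d\mu^\eta\Big|^2\leq\E\int\sup_{x\in\Lambda_{L/2}}|\phi_0(x)-\phi_1(x)|^2\,d\kappa^\eta_L\leq C\rho(L)^2 .
\]
\end{theorem}

For symmetric fields in every dimension, and for all fields when $d\in\{3,4\}$, the upper and lower bounds agree up to constants. Two quantitative points remain open. For asymmetric fields in $d\geq5$ we obtain only the small exponent $\gamma$, and we do not know the true rate. Also, the case $p=2$ of Theorem~\ref{t.grad}(i) requires $2d/(d-2)$ moments of the field. With two moments, we obtain the mean-square bound only on average over $x$.

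\subsection{Related results}

\subsubsection{Disordered surfaces}
The restrictions on the dimension and on the mean of the field cannot be dropped. Translation-covariant gradient Gibbs measures with integrable gradients do not exist when $d=2$, by van Enter and K\"ulske~\cite{VK}, or when $\E[\eta(0)]\neq0$, by~\cite{CK12}. The heights delocalise when $d\leq4$, by Dario, Harel and Peled~\cite{DHP}. Uniqueness of gradient states with a given tilt was proved in~\cite{CK15} for symmetric fields, with an additional Poincar\'e inequality for the field when $d=3$.

The closest work is~\cite{D}. It obtains the uniform bound in Theorem~\ref{t.grad}(iii), and a pointwise form of the upper bound in Theorem~\ref{t.height}, for symmetric fields and with a small unspecified power of $L$ on the right side. (The results there are stated for independent fields. Shift invariance of the law is used to prove covariance, and we assume it from the start.) In~\cite{DHP} it is left open whether the thermal mean of the height stays bounded in $L^2(\P)$ for asymmetric fields in $d\geq5$. Theorem~\ref{t.height} shows that it does in the bulk of the box.

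\subsubsection{Langevin dynamics and homogenization}
The coupling of Langevin dynamics is due to Funaki and Spohn~\cite{FS}. We follow~\cite{D} in applying the De Giorgi--Nash--Moser theory to differences of coupled dynamics, and~\cite{CK15,DHP} in combining Green's function bounds with concentration in the field. Our improvement of regularity uses the compactness method of Avellaneda and Lin~\cite{AL} and a random minimal scale, as in Armstrong and Smart~\cite{AS}. Large-scale regularity was proved for differences of solutions of nonlinear elliptic equations in~\cite{AFK}, and for the Langevin dynamics without a field in~\cite{AD}. The use of stationarity to turn averaged gradient bounds into pointwise ones goes back to Delmotte and Deuschel~\cite{DD}.

\subsection{Strategy of the proofs}

We run the stationary dynamics $\phi_U$ in all boxes $U$ with the same field and the same noise. The difference $w$ of two of them solves a linear, uniformly parabolic equation.

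\subsubsection{The size of $w$}
For symmetric fields, the macroscopic averages of $w$ are centred and of order $L^{2-d/2}$. The Caccioppoli inequality transfers this bound to $w$ itself. For asymmetric fields the boundary may shift the mean height, and we use slabs. In a slab the mean flux vanishes by reflection, and this replaces the symmetry of the field. We glue $d$ slab solutions into an approximate solution in the box, much as one treats boundary layers in homogenization~\cite{GM}. The gluing error is concentrated near a set of codimension two, and a Hardy inequality controls its effect.

\subsubsection{The gradient of $w$}
The De Giorgi--Nash--Moser estimate bounds $\nabla w$ by $L^{-\alpha}$ times the size of $w$. This is useless when $d=3$, where $w$ has size $L^{1/2}$. However, the coefficients of the equation for $w$ are close to stationary ones as long as $\nabla w$ is small on average. An induction over scales then replaces $\alpha$ by any $\beta<1$, which proves convergence.

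To reach the exponent $1$ we translate the box. We show that translating it by $h$ changes the surface by only $(|h|/L)^\theta\rho(L)$, for some $\theta>0$. Choosing $\beta>1-\theta$, we can move the point of observation from the origin to a typical site at total cost $\rho(L)/L$. At a typical site, the Caccioppoli inequality is already sharp.

\subsection{Organisation of the article}
Section~\ref{s.prelim} collects the tools, and Section~\ref{s.macro} bounds the size of $w$. Theorems~\ref{t.grad} and~\ref{t.height} are proved in Sections~\ref{s.grad} and~\ref{s.height}. Appendix~\ref{s.app} contains a qualitative homogenization argument.

\subsection{Convention for constants}
The constants $C,c>0$ may change from line to line. They depend on $d$, $V$, $\lambda$, the law of $\eta(0)$ and the exponents under consideration. We write $A\lesssim B$ for $A\leq CB$. The letter $R$ always denotes a power of two with $R\geq16$.

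\section{Notation and preliminary results}\label{s.prelim}

\subsection{Notation}
For sites, $|x|$ is the maximum norm. For real $r\geq 0$, let $\Lambda_r:=\{x\in\Zd:|x|\leq r\}$ and $Q_r:=(-r^2,0]\times\Lambda_r$. Averages are denoted by $\fint$ or by $(u)_K$. The divergence is $\nabla\cdot g(x):=\sum_i(g_i(x)-g_i(x-\e_i))$, and $V'$, $V''$ act on vectors coordinatewise. On an edge $e=(x,x+\e_i)$ we set $\nabla u(e):=\nabla_iu(x)$, and we let $\bar u(e)$ be the mean of $u$ at the two endpoints. Thus $\nabla(uv)=\bar u\nabla v+\bar v\nabla u$.

A \emph{cube} is a set $y+\Lambda_\ell$, and a \emph{slab} is a translate of a set $\{x:|x_i|\leq\ell\}$, with $\ell$ a positive integer. A \emph{domain} is a slab or a finite product of intervals. Its \emph{width} is its shortest side length.

\subsection{Parabolic regularity}
An \emph{environment} is a function $\a(t,e)\in[c_-,c_+]$ which is continuous in $t$. A \emph{solution in $Q_r$} is a function on $Q_r$ which satisfies $\partial_tu=\nabla\cdot\a\nabla u$ at the sites of $\Lambda_{r-1}$.

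\begin{proposition}[{\cite[Appendix B]{GOS}, \cite{DD}}]
There are $\alpha\in(0,\frac12]$, $C$ and $c$, depending only on $d,c_-,c_+$, such that every solution $u$ in $Q_r$ satisfies
\begin{align}
\osc_{Q_s}u&\leq C(s/r)^\alpha\osc_{Q_r}u&&\text{for }1\leq s\leq r,\label{e.holder}\\
\sup_{Q_s}|u|&\leq C\fint_{Q_r}|u|&&\text{for }r\geq16,\ s\leq 7r/8,\label{e.mean}\\
\fint_{Q_s}|\nabla u|^2&\leq Cr^{-2}\fint_{Q_r}u^2&&\text{for }r\geq16,\ r/4\leq s\leq 7r/8.\label{e.cacc}
\end{align}
The heat kernel satisfies, for $t>0$,
\begin{equation}\label{e.heat}
c(1+t)^{-d/2}\,\mathbf 1_{\{|x-z|\leq c\sqrt t\}}\leq P(s+t,x;s,z)\leq C(1+t)^{-d/2}e^{-c|x-z|/(1+\sqrt t)} .
\end{equation}
\end{proposition}

Here~\eqref{e.cacc} is the Caccioppoli inequality. The mean value inequality~\eqref{e.mean} is usually stated with an $L^2$ average. The $L^1$ form follows by the standard interpolation and covering argument, and at scale one it is immediate from the equation.

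Solutions with Dirichlet boundary condition in a domain $D$ are extended by zero, and~\eqref{e.cacc} remains valid for them. They are H\"older continuous up to the boundary, because their odd reflections are solutions on $\Zd$ for the evenly reflected environment. The Dirichlet kernel $P_D$ is at most $P$, and its sum over either spatial variable is at most one. If $D$ has width at most $L$, the Poincar\'e inequality also gives $P_D(s+t,\cdot\,;s,\cdot)\lesssim(1+t)^{-d/2}e^{-ct/L^2}$. Integrating the geometric mean of this bound and~\eqref{e.heat}, we get
\begin{equation}\label{e.green}
G_D(t,x;z):=\int_{-\infty}^tP_D(t,x;s,z)\,ds\lesssim(1+|x-z|)^{2-d}(1+|x-z|/L)^{-d}.
\end{equation}

\subsection{Langevin dynamics}
Let $(B_t(x))_{t\in\R}$, $x\in\Zd$, be independent two-sided Brownian motions, independent of $\eta$. From now on $\P$, $\E$, $\var$ and $\|\cdot\|_q$ refer to the pair $(\eta,B)$, while $\langle\cdot\rangle$ is the expectation over $B$ at fixed $\eta$. The space-time shifts $\tau_{t,y}$ act on $\eta$ and on the increments of $B$. They preserve $\P$, and the spatial shifts $\tau_y=\tau_{0,y}$ are ergodic.

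For a finite domain $D$, consider
\begin{equation}\label{e.lang}
d\phi(t,x)=\nabla\cdot V'(\nabla\phi)(t,x)\,dt+\lambda\eta(x)\,dt+\sqrt2\,dB_t(x)\quad\text{in }D,\qquad\phi=0\quad\text{outside }D .
\end{equation}
The flow contracts exponentially in $\ell^2(D)$. Hence the solutions started from zero at time $-T$ converge as $T\to\infty$ to a solution $\phi_D$. At fixed $\eta$, these solutions are jointly stationary in time, and $\phi_D(t,\cdot)$ has law $\mu_D^\eta$. We omit the time variable when it is $0$. We have
\begin{equation}\label{e.cov}
\phi_D(t+s,x+y)=\phi_{D-y}(s,x)\circ\tau_{t,y}.
\end{equation}

For fields $\zeta,\zeta'$ on edges, set $\a[\zeta,\zeta']:=\int_0^1V''(s\zeta+(1-s)\zeta')\,ds$. Then $\phi_D-\phi_{D'}$ solves $\partial_tw=\nabla\cdot\a\nabla w$ in $D\cap D'$, with $\a=\a[\nabla\phi_D,\nabla\phi_{D'}]$. Likewise, for two fields $\eta,\eta'$,
\begin{equation}\label{e.resp}
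\phi^\eta_D(t,x)-\phi^{\eta'}_D(t,x)=\lambda\sum_{z\in D}G_D(t,x;z)(\eta(z)-\eta'(z)),
\end{equation}
where $G_D$ is computed in the environment $\a[\nabla\phi^\eta_D,\nabla\phi^{\eta'}_D]$.

For a slab $S$, we define $\phi_S$ as the $L^2(\P)$ limit of $\phi_{S\cap(y+\Lambda_N)}$ as $N\to\infty$. The limit exists and does not depend on $y$, for the following reason. Integration by parts in $\mu_D^\eta$ and the Poincar\'e inequality give $\E\sum_x\phi_D(x)^2\leq C_S|D|$ for $D\subseteq S$. Test the equation for the difference $w$ of two approximations of size about $N$ with $\chi^2w$, where $\chi(x)=(e^{-\ep|x|}-e^{-\ep N/2})_+$. For small $\ep$, the Poincar\'e inequality across $S$ shows that $\E\sum\chi^2w^2$ is exponentially small in $N$. The limit satisfies~\eqref{e.lang} and~\eqref{e.cov}, and its law is invariant under the lattice symmetries of $S$.

\subsection{Concentration}
For $1\leq r\leq L$, let
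\[
\sigma_L(r)^2:=L\quad(d=3),\qquad\sigma_L(r)^2:=\ln(eL/r)\quad(d=4),\qquad\sigma_L(r)^2:=r^{4-d}\quad(d\geq5).
\]
Multiplying $r$ or $L$ by a constant changes $\sigma_L(r)$ by a bounded factor. Moreover $\sigma_L(L)=L^{2-d/2}$, and $\sigma_L(s)^2\lesssim(r/s)^d\sigma_L(r)^2$ for $s\leq r$. For $K=x_0+\Lambda_r$, define
\[
\|u\|_K:=\sup_{-r^2<t\leq0}\fint_K|u(t,\cdot)|+r\fint_{(-r^2,0]\times K}|\nabla u| .
\]

\begin{lemma}\label{l.conc}
Let $D,D'$ be domains of width at most $L$, and let $1\leq r\leq L$. Let $Y=\Psi(\phi_D,\phi_{D'})$, where $\Psi$ is $1$-Lipschitz for $\|\cdot\|_K$ in each argument. If the domains are finite, then:
\begin{enumerate}
\item[(a)] $\langle\exp(cr^{d-2}(Y-\langle Y\rangle)^2)\rangle\leq2$ for every $\eta$;
\item[(b)] $\langle Y\rangle$ is Lipschitz in $\eta(z)$, with constant $C(r+|z-x_0|)^{2-d}(1+|z-x_0|/L)^{-d}$.
\end{enumerate}
For all domains, if $q\geq2$ and $\E|\eta(0)|^q<\infty$, then:
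\begin{enumerate}
\item[(c)] $\|\langle Y\rangle-\E Y\|_q\leq\|Y-\E Y\|_q\lesssim\sigma_L(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to treat dynamics started at a finite time. Adding $\int g\,dt$ to $B$ changes $\phi_D$ by the solution of $\partial_tv-\nabla\cdot\a\nabla v=\sqrt2g$, for some environment $\a$. Split $g$ at time $-8r^2$. For the later part, the energy estimate gives
\[
\sup_{t\leq0}\sum_xv^2+\int_{-8r^2}^0\sum_x|\nabla v|^2\lesssim r^2\|g\|_{L^2}^2 .
\]
For the earlier part,~\eqref{e.heat} gives $|v|\lesssim\|g\|_{L^2}(\int_{r^2}^\infty t^{-d/2}dt)^{1/2}$ on $(-4r^2,0]\times\Zd$, and~\eqref{e.cacc} applies. In both cases $\|v\|_K\lesssim r^{1-d/2}\|g\|_{L^2}$. Gaussian concentration~\cite{BLM} gives (a).

(b) By~\eqref{e.resp}, we have to bound $\|G_D(\cdot,\cdot\,;z)\|_K$. If $|z-x_0|\geq4r$, use~\eqref{e.green} and~\eqref{e.cacc}. Otherwise, the same estimates show that the average of $|\nabla G_D|$ over $(-r^2,0]\times\{s\leq|x-z|<2s\}$ is at most $Cs^{1-d}$ for $s\lesssim r$. Summing over dyadic $s$ gives $\|G_D\|_K\lesssim r^{2-d}$.

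(c) Reveal the variables $\eta(z)$ one at a time. The martingale increments of $\langle Y\rangle$ are bounded by $1+|\eta(z)|$ times the constants in (b). The squares of these constants sum to at most $C\sigma_L(r)^2$. Burkholder's inequality and (a) give (c) for finite domains, and the bound passes to slabs in the limit.
\end{proof}

\section{A macroscopic coupling estimate}\label{s.macro}

Let $\C_R$ be the set of cubes $U$ with $\Lambda_{4R}\subseteq U\subseteq\Lambda_{32R}$. The aim of this section is the following bound.

\begin{proposition}\label{p.macro}
For $U,U'\in\C_R$, the difference $w=\phi_U-\phi_{U'}$ satisfies
\begin{equation}\label{e.macro}
\E\sup_{Q_{2R}}w^2+R^2\fint_{\Lambda_{5R/2}}\E|\nabla w|^2\lesssim\fint_{\Lambda_{3R}}\E w^2\lesssim\rho(R)^2 .
\end{equation}
\end{proposition}

The first inequality follows from~\eqref{e.mean},~\eqref{e.cacc} and stationarity in time. The second is proved in Sections~\ref{s.bal}--\ref{s.glue}.

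\subsection{Domains with no mean flux}\label{s.bal}
Call a domain $D$ \emph{balanced} if $\E V'(\nabla\phi_D(e))=0$ for every edge $e$. If the field is symmetric, every domain is balanced and $\E\phi_D=0$, because $(\eta,B)\mapsto(-\eta,-B)$ changes the sign of $\phi_D$.

Slabs are balanced for every field. For a tangential edge, reflect about its midpoint and use that $V'$ is odd. In the normal direction, the expectation of~\eqref{e.lang} shows that the mean flux is the same through all edges meeting the slab. The reflection exchanging the two faces changes its sign, so it is zero.

Let $D,D'$ be balanced, $w=\phi_D-\phi_{D'}$, $\tilde w=w-\E w$ and $J=V'(\nabla\phi_D)-V'(\nabla\phi_{D'})$. Let $\chi$ be finitely supported, with $\chi w=0$ outside $D\cap D'$. Stationarity in time gives $\E\sum_eJ\,\nabla(\chi^2\tilde w)=0$. Since $\E J=0$, we have
\[
\E[J\nabla\tilde w]=\E[J\nabla w]\geq c_-\E|\nabla w|^2 .
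\]
Since also $|J|\leq c_+|\nabla w|$, we obtain a Caccioppoli inequality that involves only the variance:
\begin{equation}\label{e.varcacc}
\sum_e\overline{\chi^2}(e)\,\E|\nabla w(e)|^2\lesssim\sum_e|\nabla\chi(e)|^2\max_{x\in e}\var w(x).
\end{equation}

\begin{lemma}\label{l.bal}
Let $D,D'$ be balanced domains of width at most $L$. If $r\geq1$ is an integer and $x_0+\Lambda_{4r}\subseteq D\cap D'$, then $w=\phi_D-\phi_{D'}$ satisfies
\[
\sum_{x_0+\Lambda_r}\big(\var w+r^2\,\E|\nabla w|^2\big)\lesssim r^d\sigma_L(r)^2 .
\]
\end{lemma}

\begin{proof}
We use an absorption argument as in Simon~\cite{S}. Put $\mathcal V(x,s):=\sum_{x+\Lambda_s}\var w$. Let $M$ be its maximum over the \emph{admissible} pairs, meaning those with $s\geq0$ an integer and $x+\Lambda_{4s}\subseteq x_0+\Lambda_{4r}$. Fix a small $\ep>0$ and an admissible pair $(x,s)$.

If $s\leq16/\ep$, Lemma~\ref{l.conc}(c) gives $\mathcal V(x,s)\leq C_\ep\sigma_L(1)^2\leq C_\ep r^d\sigma_L(r)^2$. Otherwise, let $k=\lfloor\ep s\rfloor$ and compare $w(y)$ with $(w)_{y+\Lambda_k}$. The Poincar\'e inequality, Lemma~\ref{l.conc}(c) and~\eqref{e.varcacc} give
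\[
\mathcal V(x,s)\leq Ck^2\sum_{x+\Lambda_{3s/2}}\E|\nabla w|^2+Cs^d\sigma_L(k)^2\leq C\ep^2\,\mathcal V(x,2s)+C_\ep r^d\sigma_L(r)^2 .
\]
The cube $x+\Lambda_{2s}$ is covered by $C$ admissible cubes of radius $\lfloor s/2\rfloor$, so $\mathcal V(x,2s)\leq CM$. For $\ep$ small we conclude that $M\lesssim r^d\sigma_L(r)^2$. In particular $\mathcal V(x_0,2r)\lesssim r^d\sigma_L(r)^2$, and~\eqref{e.varcacc} bounds the gradient.
\end{proof}

Covering $\Lambda_{3R}$ by cubes of radius $R/4$, we obtain Proposition~\ref{p.macro} for symmetric fields.

\subsection{The mean height in a slab}
Let $S_i:=\{x:|x_i|\leq\ell\}$ and $\delta_i(x):=\ell+1-|x_i|$. By symmetry, there is a function $m_\ell$ on $\{0,\dots,\ell+1\}$, independent of $i$, such that $\E\phi_{S_i}(x)=m_\ell(\delta_i(x))$.

\begin{lemma}\label{l.slab}
We have $|m_\ell(k)|\lesssim k\sigma_\ell(1)$, and
\begin{align}
|m_\ell(k)-m_\ell(k')|&\lesssim\sigma_\ell(k)&&\text{if }1\leq k\leq k'\leq2k,\label{e.slab1}\\
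|m_\ell(k)-m_{\ell'}(k')|&\lesssim R^{2-d/2}&&\text{if }k,k',\ell,\ell'\in[R,33R].\label{e.slab2}
\end{align}
\end{lemma}

\begin{proof}
If $\E V'(Z)=0$, then $c_-|\E Z|\leq|V'(\E Z)|=|\E[V'(\E Z)-V'(Z)]|\leq c_+(\var Z)^{1/2}$. With Lemma~\ref{l.conc}(c), this gives $|m_\ell(k)-m_\ell(k-1)|\lesssim\sigma_\ell(1)$. The first claim follows, and so does~\eqref{e.slab1} for $k<8$.

For $k\geq8$, apply Lemma~\ref{l.bal} to $w=\phi_{S_1}-\phi_{S_2}$, with $r=\lfloor k/8\rfloor$ and $x_0=(k-\ell-1)\e_1$. Since $\nabla_1\E w$ is the increment of $m_\ell$, the variation of $m_\ell$ on $[k,k+r]$ is at most $C\sigma_\ell(k)$. A bounded number of such steps gives~\eqref{e.slab1}.

For~\eqref{e.slab2}, let $\ell\leq\ell'$, and let $w$ be the difference of the dynamics in $\{0<x_1<2\ell+2\}$ and $\{0<x_1<2\ell'+2\}$. It vanishes for $x_1\leq0$, and its law is invariant under tangential shifts. Use~\eqref{e.varcacc} with $\chi$ the product of two cutoffs. The first equals $1$ for $0\leq x_1\leq\ell/2$ and $0$ for $x_1\geq\ell$. The second is tangential, and we let its scale tend to infinity. With Lemma~\ref{l.bal}, we obtain
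\[
\sum_{0\leq j<\ell/2}\E|\nabla w(j\e_1)|^2\lesssim\ell^{-2}\sum_{\ell/2-1\leq j\leq\ell+1}\var w(j\e_1)\lesssim\ell^{3-d}.
\]
By Cauchy--Schwarz, $|m_\ell(j)-m_{\ell'}(j)|\lesssim\ell^{2-d/2}$ for $j\leq\ell/2$. We conclude by~\eqref{e.slab1}.
\end{proof}

\subsection{Gluing the slabs}\label{s.glue}
Let $U=\Lambda_\ell=\bigcap_iS_i$, $\phi_i:=\phi_{S_i}$ and $\delta:=\min_i\delta_i$. Define a partition of unity by
\[
\chi_i:=\frac{(2\delta-\delta_i)_+}{\sum_j(2\delta-\delta_j)_+}\quad\text{in }U,\qquad\chi_i:=\mathbf 1_{\{\delta_i=0\}}\quad\text{on the outer vertex boundary }\partial U .
\]
The function $\Phi:=\sum_i\chi_i\phi_i$ vanishes on $\partial U$.

\begin{lemma}\label{l.glue}
There is $\gamma=\gamma(d,c_-,c_+)\in(0,\frac14]$ such that $\fint_U\E|\phi_U-\Phi|^2\lesssim\ell^{4-d}+\ell^{-2\gamma}$.
\end{lemma}

\begin{proof}
All edges below meet $U$. Let $\delta_e\geq1$ be the larger value of $\delta$ at the endpoints of $e$, so that $|\nabla\chi_i(e)|\lesssim1/\delta_e$. Call $i$ \emph{active} at $e$ if $\bar\chi_i(e)>0$. In that case $\delta_e-1\leq\delta_i\leq2\delta_e+1$ at both endpoints. Define
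\[
\mathcal E(e):=\sum_{i,j\text{ active}}\Big(|\nabla(\phi_i-\phi_j)(e)|+\delta_e^{-1}\big|\overline{\phi_i-\phi_j}(e)\big|\Big).
\]
We claim that, for $1\leq r\leq\ell+1$,
\begin{equation}\label{e.err}
\sum_{e:\,r\leq\delta_e<2r}\E\,\mathcal E(e)^2\lesssim\ell^{d-2}\sigma_\ell(r)^2 .
\end{equation}
Indeed, $\mathcal E(e)=0$ unless two distinct indices $i,j$ are active. For large $r$, the corresponding edges are covered by $C(\ell/r)^{d-2}$ cubes of radius $\lfloor r/16\rfloor$ on which $\delta$, $\delta_i$ and $\delta_j$ are comparable to $r$. Each cube contributes at most $Cr^{d-2}\sigma_\ell(r)^2$, by Lemma~\ref{l.bal} for the gradient and the variance, and by~\eqref{e.slab1} for the mean. For bounded $r$ there are $O(\ell^{d-2})$ edges, and we use Lemma~\ref{l.conc}(c) and the first claim of Lemma~\ref{l.slab}.

Let $v:=\phi_U-\Phi$. Since $\sum_i\chi_i=1$, the field and the noise cancel in the equation for $v$. Thus, for every $\zeta$ vanishing outside $U$,
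\begin{multline*}
\sum_U\zeta\,\partial_tv+\sum_e\nabla\zeta\,\big(V'(\nabla\phi_U)-V'(\nabla\Phi)\big)\\
=\sum_e\nabla\zeta\sum_i\bar\chi_i\big(V'(\nabla\phi_i)-V'(\nabla\Phi)\big)+\sum_e\bar\zeta\sum_i\nabla\chi_i\,V'(\nabla\phi_i).
\end{multline*}
For an active $j$ we have $\nabla\Phi-\nabla\phi_j=\sum_i\big(\bar\chi_i\nabla(\phi_i-\phi_j)+\nabla\chi_i\,\overline{\phi_i-\phi_j}\big)=O(\mathcal E)$. Also $\sum_i\nabla\chi_i=0$. Hence the right side above is at most $C\sum_e(|\nabla\zeta|+|\bar\zeta|/\delta_e)\mathcal E$.

Let $\omega:=\max(\delta,1)^{2\gamma}$, so that $|\nabla\omega|\leq C\gamma\bar\omega/\delta_e$, and let $I:=\E\sum_e\bar\omega|\nabla v|^2$. The one-dimensional Hardy inequality, used in each direction, gives $\sum_U\delta^{-2}u^2\lesssim\sum_e|\nabla u|^2$ for $u$ vanishing on $\partial U$. Apply it to $u=\omega^{1/2}v$. For small $\gamma$, the term containing the gradient of the weight can be absorbed, and we get $\E\sum_U\omega\delta^{-2}v^2\lesssim I$.

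Now take $\zeta=\omega v$. The time derivative has mean zero by stationarity, so
\[
c_-I\leq C\gamma I+CI^{1/2}\Big(\sum_e\bar\omega\,\E\,\mathcal E^2\Big)^{1/2}.
\]
The constant in front of $\gamma I$ depends only on $d$ and $c_+$. Fixing $\gamma$ small and using~\eqref{e.err}, we obtain
\[
\ell^{2\gamma-2}\sum_U\E v^2\lesssim I\lesssim\ell^{d-2}\sum_{r\leq\ell+1\text{ dyadic}}r^{2\gamma}\sigma_\ell(r)^2\lesssim\ell^{d-2}\big(1+\ell^{2\gamma+4-d}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.macro} for general fields]
For $U=y+\Lambda_\ell\in\C_R$, let $S=y+S_1$, and define $S'$ likewise for $U'$. The sites of $\Lambda_{3R}$ are at distance more than $R$ from the complements of $U$ and $U'$. By Lemma~\ref{l.bal} and~\eqref{e.slab2}, the difference of any two slab solutions attached to $U$ or $U'$ has mean square at most $CR^{4-d}$, on average over $\Lambda_{3R}$. This bounds $\Phi-\phi_S$, $\phi_S-\phi_{S'}$ and $\phi_{S'}-\Phi'$. Lemma~\ref{l.glue} bounds $\phi_U-\Phi$ and $\phi_{U'}-\Phi'$.
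\end{proof}

\subsection{Two consequences}
Let $F(U):=\nabla\phi_U(0,0)$. By~\eqref{e.cov},
\begin{equation}\label{e.shift}
\big(F(U-y)-F(U'-y-h)\big)\circ\tau_y=\nabla(\phi_U-\phi_{U'-h})(y).
\end{equation}

\begin{lemma}\label{l.xi}
There is a random vector $\xi\in L^2(\P)$, with $\E\xi=0$, such that $\xi(t,x):=\xi\circ\tau_{t,x}$ satisfies
\[
\fint_{y\in\Lambda_{5R/2}}\E|\nabla\phi_U(y)-\xi(0,y)|^2=\fint_{y\in\Lambda_{5R/2}}\E|F(U-y)-\xi|^2\lesssim\frac{\rho(R)^2}{R^2}\qquad\text{for all }U\in\C_R .
\]
\end{lemma}

\begin{proof}
Let $\xi_R:=\fint_{y\in\Lambda_R}F(\Lambda_{8R}-y)$. For $|h|\leq7R/2$ we have $\Lambda_{8R}-h\in\C_R$. So~\eqref{e.shift} and~\eqref{e.macro} give the stated bound with $\xi_R$ in place of $\xi$. Taking $U=\Lambda_{16R}$ yields $\|\xi_{2R}-\xi_R\|_2\lesssim\rho(R)/R$. These bounds decay geometrically, so $\xi_R$ converges to some $\xi$ at this rate. Finally, the reflection $x_i\mapsto-x_i$ changes the sign of $\E\nabla_i\phi_{\Lambda_{8R}}$. The bound then gives $|\E\xi|\lesssim\rho(R)/R$ for every $R$.
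\end{proof}

For $U,U'\in\C_R$, put
\[
A_R(U,U'):=\fint_{Q_{2R}}|\phi_U-\phi_{U'}| .
\]
By~\eqref{e.macro} and Lemma~\ref{l.conc}, for $q\geq2$ with $\E|\eta(0)|^q<\infty$,
\begin{equation}\label{e.A}
\E A_R\lesssim\rho(R),\qquad\|\langle A_R\rangle-\E A_R\|_q\lesssim R^{2-d/2},\qquad\langle A_R^4\rangle^{1/4}\lesssim\langle A_R\rangle+R^{1-d/2}.
\end{equation}
The next lemma allows us to treat all side lengths, and not only a lacunary sequence.

\begin{lemma}\label{l.max}
Almost surely, $\max_{U,U'\in\C_R}\langle A_R(U,U')\rangle\leq C\rho(R)\ln R$ for all large $R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.conc}(b), $f(\eta):=\langle A_R(U,U')\rangle$ is $CR^{2-d}$-Lipschitz in each variable, and it depends only on the field in $\Lambda_{32R}$. Let $\hat\eta:=\eta\mathbf 1_{\{|\eta|\leq R^{d/2}\}}$. Since $\sum_RR^d\,\P(|\eta(0)|>R^{d/2})<\infty$, almost surely $\hat\eta=\eta$ on $\Lambda_{32R}$ for all large $R$. Moreover,
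\[
|\E f(\hat\eta)-\E f(\eta)|\lesssim R^2\,\E|\eta(0)-\hat\eta(0)|\leq R^{2-d/2}.
\]
The martingale increments of $f(\hat\eta)$ are at most $CR^{2-d/2}$, and their conditional variances sum to at most $CR^{4-d}$. Freedman's inequality~\cite{Fr} gives
\[
\P\big(f(\hat\eta)-\E f(\hat\eta)>tR^{2-d/2}\big)\leq e^{-ct}\qquad\text{for }t\geq1 .
\]
Take $t=C\ln R$, sum over the $O(R^{2d+2})$ pairs of cubes, and apply the Borel--Cantelli lemma.
\end{proof}

\section{Translation-covariant gradient Gibbs states in dimensions $d\geq3$}\label{s.grad}

\subsection{Large-scale regularity for differences}
Let $\beta_0:=1-\alpha/4$ and fix $\beta\in(\beta_0,1)$. Given $\kappa\in(0,1)$, call an environment \emph{$r$-regular} if every solution in $Q_r$ satisfies
\[
\osc_{Q_{\kappa r}}u\leq\kappa^\beta\osc_{Q_r}u .
\]
For $\zeta\in L^1(Q_r;\R^d)$, define
\[
N_r(\zeta):=1\wedge\inf\Big\{\fint_{Q_r}\big(|\zeta_1-\zeta|+|\zeta_2-\zeta|\big):\ \a[\zeta_1,\zeta_2]\text{ is not $r$-regular}\Big\},
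\]
where $\zeta_1,\zeta_2$ are continuous in time. This function is $2$-Lipschitz for the averaged $L^1$ norm. The following qualitative statement is proved in Appendix~\ref{s.app}.

\begin{proposition}\label{p.hom}
There are $\kappa\in\{\frac14,\frac18,\dots\}$ and $\ep_0>0$ such that $\P(N_r(\xi)\geq8\ep_0)\geq\frac34$ for all large integers $r$.
\end{proposition}

Concentration turns it into a quantitative estimate.

\begin{proposition}\label{p.reg}
For every $R$ and $U\in\C_R$ there is a function $\X_{R,U}\geq1$ of $\eta$ such that, for all $U,U'\in\C_R$ and $1\leq s\leq R$,
\begin{equation}\label{e.reg}
\Big\langle\big(\osc_{Q_s}(\phi_U-\phi_{U'})\big)^2\Big\rangle^{1/2}\lesssim(\X_{R,U}+\X_{R,U'})\Big(\frac sR\Big)^\beta\Big(\langle A_R(U,U')\rangle+R^{1-d/2}\Big).
\end{equation}
Almost surely, $\sup_{R,U}\X_{R,U}<\infty$. If $q\geq2$ and $\E|\eta(0)|^q<\infty$, then $\sup_{R,U}\|\X_{R,U}\|_m<\infty$ for some $m>q(d-2)/2$ which does not depend on $\beta$.
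\end{proposition}

\begin{proof}
\emph{Step 1: good scales.} Scales in this proof are powers of two. Put $U_s:=\Lambda_{4s}$ for $s\leq R$, and $U_{2R}:=U$. Let
\[
w_s:=\phi_{U_{2s}}-\phi_{U_s},\qquad A_s:=A_s(U_s,U_{2s}),\qquad Y_s:=N_s(\nabla\phi_{U_s}).
\]
By Proposition~\ref{p.hom}, Lemma~\ref{l.xi} and~\eqref{e.A}, there is $s_0\geq16/\kappa$ such that $\E Y_s\geq5\ep_0$ and $\E A_s\leq s^{\beta_0}/4$ for $s\geq s_0$. Let $X_U$ be the smallest scale $x\geq s_0$ such that
\begin{equation}\label{e.good}
Y_s\geq3\ep_0\quad\text{and}\quad A_s\leq s^{\beta_0}\qquad\text{for all scales }s\in[x,R].
\end{equation}

\emph{Step 2: induction over scales.} We claim that, if $s_0$ is large enough, then
\begin{equation}\label{e.close}
\fint_{Q_s}|\nabla\phi_{U_{s'}}-\nabla\phi_{U_s}|\leq\ep_0\qquad\text{whenever }X_U\leq s\leq R\text{ and }s\leq s'\leq2R .
\end{equation}
We argue by downward induction on $s$. Suppose that~\eqref{e.close} holds at all scales in $(s,R]$, and let $s\leq r\leq R$. By the definition of $N$ and~\eqref{e.good}, the environment of $w_r$ is regular at every scale in $(s,r]$. We iterate the decay of the oscillation, and use~\eqref{e.mean} at scale $r$ and~\eqref{e.cacc} at scale $s$. This gives
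\[
\fint_{Q_s}|\nabla w_r|\lesssim s^{-1}(s/r)^\beta A_r\leq s^{\beta-1}r^{\beta_0-\beta}.
\]
The sum over $r\geq s$ is at most $Cs^{\beta_0-1}$, which is less than $\ep_0$ for large $s_0$. This proves~\eqref{e.close}.

Now let $w=\phi_U-\phi_{U'}$ and $X=\max(X_U,X_{U'})$. By~\eqref{e.close} for $U$ and for $U'$, the environment of $w$ is regular at all scales in $[X,R]$. Using this above $X$ and~\eqref{e.holder} below $X$, we obtain
\begin{equation}\label{e.path}
\osc_{Q_s}w\lesssim X^{1-\alpha}(s/R)^\beta A_R(U,U')\qquad\text{for }1\leq s\leq R .
\end{equation}

\emph{Step 3: the thermal average.} Let $\hat X_U$ be the smallest scale $x\geq s_0$ such that $\langle Y_s\rangle\geq4\ep_0$ and $\langle A_s\rangle\leq s^{\beta_0}/2$ for all scales $s\in[x,R]$. Set $\X_{R,U}:=\hat X_U^{1-\alpha}$. Lemma~\ref{l.conc} applies to $A_s$ and to $sY_s/2$. By its part (a), at fixed $\eta$, a scale $s\geq\hat X_U$ violates~\eqref{e.good} with probability at most $Ce^{-cs}$. Hence $\langle X_U^{4(1-\alpha)}\rangle\lesssim\X_{R,U}^4$. Now~\eqref{e.reg} follows from~\eqref{e.path}, Cauchy--Schwarz and~\eqref{e.A}.

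\emph{Step 4: integrability.} By Lemma~\ref{l.conc}(c) and Markov's inequality, for $s\geq s_0$,
\[
\P(\langle Y_s\rangle<4\ep_0)\lesssim s^{-q(d/2-1)},\qquad\P(\langle A_s\rangle>s^{\beta_0}/2)\lesssim s^{-q(d/2-1-\alpha/4)}.
\]
Since $d\geq3$, it follows that $\P(\hat X_U>x)\lesssim x^{-q(d/2-1)(1-\alpha/2)}$. So we may take any $m$ smaller than $q(\frac d2-1)\frac{1-\alpha/2}{1-\alpha}$. The almost sure bound follows from the Borel--Cantelli lemma for $\langle Y_s\rangle$, and from Lemma~\ref{l.max} for $\langle A_s\rangle$.
\end{proof}

\subsection{Translating the box}

\begin{proposition}\label{p.shift}
There is $\theta>0$ such that, whenever $U,U-h\in\C_R$ and $1\leq|h|\leq R$,
\[
\|A_R(U,U-h)\|_2\lesssim(|h|/R)^\theta\rho(R).
\]
\end{proposition}

\begin{proof}
Let $\nu:=|h|/R$ and $w:=\phi_U-\phi_{U-h}$. By~\eqref{e.macro}, we may assume that $\nu$ is small. Let $\ep\in[\nu,\frac18]$ be a parameter. For $x\in\Lambda_{2R}$, put $K=K_x:=x+\Lambda_{\ep R}$ and $f_K(\eta):=\langle(\phi_U)_K\rangle$.

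\emph{Step 1: reduction to a shift of the field.} The Poincar\'e inequality and~\eqref{e.macro} give
\[
\fint_{x\in\Lambda_{2R}}\E|w(x)-(w)_{K_x}|^2\lesssim\ep^2\rho(R)^2 .
\]
By Lemma~\ref{l.conc}(a), $\E|(w)_K-\langle(w)_K\rangle|^2\lesssim(\ep R)^{2-d}\leq\ep^{-d}\nu^2R^{4-d}$. By~\eqref{e.cov},
\[
\langle(w)_K\rangle\circ\tau_h=\big(f_K(\tau_h\eta)-f_K(\eta)\big)+\big(f_K(\eta)-f_{K+h}(\eta)\big).
\]
The second bracket is the thermal mean of the time average of $(\phi_U)_K-(\phi_U)_{K+h}$. This functional is $C\nu/\ep$-Lipschitz for $\|\cdot\|_{x+\Lambda_{2\ep R}}$. So the bracket has variance at most $C\nu^2\ep^{-d-2}R^{4-d}$. Its squared expectation, averaged over $x$, is at most
\[
C|h|^2\fint_{\Lambda_{5R/2}}|\E\nabla\phi_U|^2\lesssim\nu^2\rho(R)^2
\]
by Lemma~\ref{l.xi}. It remains to estimate the first bracket. We write $f=f_K$.

\emph{Step 2: the response of $f$.} By~\eqref{e.resp}, for any two fields,
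\[
f(\eta)-f(\eta')=\lambda\sum_zu(z)(\eta(z)-\eta'(z)),\qquad u(z):=\Big\langle\fint_{y\in K}G_U(0,y;z)\Big\rangle .
\]
The function $u$ depends on $\eta$ and $\eta'$. It vanishes outside $U$, and $0\leq u\lesssim(\ep R)^{2-d}$.

Let $1\leq|z-z'|\leq s\leq R$, and split the time integral defining $G_U$ at $-2s^2$. The recent times contribute at most $2s^2/|K|$ to $u$. The function $(t,z)\mapsto P_U(0,y;-t,z)$ solves the Dirichlet problem for the time-reversed environment. For $t\geq2s^2$, its values at $z$ and $z'$ therefore differ by at most $C(|z-z'|/s)^\alpha t^{-d/2}$. Thus
\[
|u(z)-u(z')|\lesssim s^2(\ep R)^{-d}+s^{2-d}(|z-z'|/s)^\alpha .
\]
Choosing $s=R(|z-z'|/R)^{\alpha/(d+\alpha)}$ and putting $\alpha':=2\alpha/(d+\alpha)$, we get
\begin{equation}\label{e.u}
|u(z)-u(z')|\lesssim\ep^{-d}R^{2-d}(|z-z'|/R)^{\alpha'}\qquad\text{for }|z-z'|\leq R .
\end{equation}

\emph{Step 3: replacing the shift by rotations.} Let $n:=\lfloor\nu^{-\alpha'/2}\rfloor$, so that $n|h|\leq R$. Partition $\Zd$ into blocks $\{z,z+h,\dots,z+(n-1)h\}$. At most $CR^d/n$ blocks meet $U$. Let $\eta^\circ$ be obtained by rotating $\eta$ cyclically by one step in every block, in the direction for which $\eta^\circ=\tau_h\eta$ except at the last site of each block.

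Both $\eta^\circ$ and $\tau_h\eta$ have the law of $\eta$. We compare $f(\eta^\circ)$ and $f(\tau_h\eta)$ with their common conditional expectation given the values at the other sites. The Efron--Stein inequality gives
\[
\E|f(\eta^\circ)-f(\tau_h\eta)|^2\lesssim n^{-1}R^d(\ep R)^{4-2d}.
\]

Next, let $\pi=(\pi_b)$ be independent uniform cyclic rotations of the blocks, independent of $\eta$, and let $g(\pi):=f(\pi\eta)$. Then $(f(\eta),f(\eta^\circ))$ has the law of $(g(\pi),g(\pi+1))$, where $\pi+1$ rotates every block by one more step. Since $\pi$ and $\pi+1$ have the same law,
\[
\E|f(\eta^\circ)-f(\eta)|^2\leq4\,\E\var(g(\pi)\mid\eta).
\]
Resampling $\pi_b$ changes the field by a function supported in $b$ with sum zero. By~\eqref{e.u}, it changes $g$ by at most $C\ep^{-d}R^{2-d}(n\nu)^{\alpha'}\sum_{z\in b}|\eta(z)|$. The Efron--Stein inequality in the variables $\pi_b$ yields
\[
\E|f(\eta^\circ)-f(\eta)|^2\lesssim\ep^{-2d}R^{4-d}\,n\,(n\nu)^{2\alpha'} .
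\]

With our choice of $n$, the two estimates give $\E|f(\tau_h\eta)-f(\eta)|^2\lesssim\ep^{-2d}\nu^{\alpha'/2}R^{4-d}$. Collecting all terms,
\[
\E A_R(U,U-h)^2\leq\fint_{\Lambda_{2R}}\E w^2\lesssim\big(\ep^2+\ep^{-2d}\nu^{\alpha'/2}\big)\rho(R)^2 .
\]
We take $\ep=\nu^\theta$ with $\theta=\alpha'/(4d+4)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.grad}}
Let $\mu^\eta_\nabla$ be the conditional law of $\xi(0,\cdot)$ given $\eta$, and let $\kappa^\eta_L$ be that of the pair $(\nabla\phi_{\Lambda_L},\xi(0,\cdot))$. Translation covariance holds by construction, and
\begin{equation}\label{e.D}
\D_L(x)=\big\langle|F(\Lambda_L-x)-\xi|^2\big\rangle^{1/2}\circ\tau_x .
\end{equation}
For the upper bounds we may assume that $L$ is large. Choose $R$ with $10R\leq L<20R$. Then, for $x\in\Lambda_{L/2}$, the cube $U=\Lambda_L-x$ satisfies $U-h\in\C_R$ for all $|h|\leq R$.

\begin{proof}[Proof of (i)]
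Let $m$ be as in Proposition~\ref{p.reg}. Since $\frac1p=\frac1q+\frac2{q(d-2)}$, we have $\frac1p=\frac1m+\frac1{q'}$ for some $q'<q$. Interpolate between Proposition~\ref{p.shift} and the $L^q$ bound in~\eqref{e.A}; if $q'\leq2$, Proposition~\ref{p.shift} alone suffices. We get $\theta'\in(0,1)$, independent of $\beta$, such that
\[
\big\|\langle A_R(U,U-h)\rangle+R^{1-d/2}\big\|_{q'}\lesssim(|h|/R)^{\theta'}\rho(R)\qquad\text{for }1\leq|h|\leq R .
\]
Now fix $\beta\in(\beta_0,1)$ with $\beta+\theta'>1$.

For a random vector $Z$, write $[Z]:=\E[\langle|Z|^2\rangle^{p/2}]$. This quantity is invariant under shifts. Let $s\in\{\frac12,1,2,\dots,\frac R8\}$, $1\leq|h|\leq3s$ and $w=\phi_U-\phi_{U-h}$. We use~\eqref{e.shift}, Jensen's inequality (as $p\leq2$), stationarity in time and~\eqref{e.cacc}, and then~\eqref{e.reg} and H\"older's inequality:
\begin{align*}
\fint_{y\in\Lambda_s}[F(U-y)-F(U-y-h)]&\leq\E\Big[\Big\langle\fint_{Q_s}|\nabla w|^2\Big\rangle^{p/2}\Big]\\
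&\lesssim s^{-p}\,\E\Big[\big\langle(\osc_{Q_{2s}}w)^2\big\rangle^{p/2}\Big]\lesssim\Big(\Big(\frac sR\Big)^{\beta+\theta'-1}\frac{\rho(R)}R\Big)^p .
\end{align*}
Let $y_s$ be independent uniform points of $\Lambda_s$, so that $y_{1/2}=0$. Up to a constant, the last bound also holds for the mean of $[F(U-y_s)-F(U-y_{2s})]$ over these points. By Lemma~\ref{l.xi}, the mean of $[F(U-y_{R/4})-\xi]$ is at most $C(\rho(R)/R)^p$. Finally,
\[
F(U)-\xi=\sum_{s\leq R/8}\big(F(U-y_s)-F(U-y_{2s})\big)+\big(F(U-y_{R/4})-\xi\big).
\]
Apply Minkowski's inequality if $p\geq1$, and the subadditivity of $t\mapsto t^p$ if $p<1$. The resulting geometric series converges because $\beta+\theta'>1$. Hence $[F(U)-\xi]\lesssim(\rho(R)/R)^p$, and (i) follows from~\eqref{e.D}.
\end{proof}

\begin{proof}[Proof of (ii) and of the convergence]
Fix $\beta\in(\beta_0,1)$. By~\eqref{e.reg} with $s=1$ and Lemma~\ref{l.max}, almost surely
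\[
\max_{U,U'\in\C_R}\big\langle|F(U)-F(U')|^2\big\rangle^{1/2}=O\big(R^{-\beta}\rho(R)\ln R\big).
\]
Since $\beta>\frac12$, these bounds can be summed along the sequence $U,\Lambda_{4R},\Lambda_{8R},\dots$. By (i), the limit of $F$ along this sequence is $\xi$. Letting $\beta\to1$ along a sequence and using~\eqref{e.D} for each fixed $x$, we obtain (ii). In particular $\D_L(x)\to0$ for all $x$, which implies weak convergence.

The DLR kernels map bounded continuous local functions of the gradient to functions of the same kind. So the DLR equations pass to the limit.
\end{proof}

\begin{proof}[Proof of (iii)]
Cover $\Lambda_{L/2}$ by a bounded number of cubes $x+\Lambda_R$ with $x\in\Lambda_{L/2}$. The first claim is then Lemma~\ref{l.xi}. For the second,~\eqref{e.holder} and~\eqref{e.macro} give
\[
\Big\|\sup_{\Lambda_R}|\nabla\phi_U-\nabla\phi_{U'}|\Big\|_2\lesssim R^{-\alpha}\rho(R)\qquad\text{for }U,U'\in\C_R .
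\]
When $d\geq4$, this can be summed along $U,\Lambda_{4R},\Lambda_{8R},\dots$.
\end{proof}

\begin{proof}[Proof of (iv)]
We use the flux identity of van Enter and K\"ulske~\cite{VK}. Let
\[
J^\eta(x):=\langle V'(\xi(0,x))\rangle,\qquad J^\eta_L(x):=\langle V'(\nabla\phi_{x+\Lambda_L}(x))\rangle .
\]
The law of $|J^\eta(x)-J^\eta_L(x)|$ does not depend on $x$. For every coupling, $|J^\eta(0)-J^\eta_L(0)|\leq c_+\D_L(0)$. Taking the thermal mean of~\eqref{e.lang} and using (ii), we find $-\nabla\cdot J^\eta=\lambda\eta$.

Let $\eta'$ be obtained by resampling $\eta$ in $\Lambda_L$. Put $Z:=|J^\eta-J^{\eta'}|$ and $T:=\{3L\leq|x|\leq4L+1\}$. Test the flux identity with a cutoff which equals $1$ on $\Lambda_{3L}$ and $0$ outside $\Lambda_{4L}$. By the central limit theorem,
\[
\fint_T\E Z\geq cL^{1-d}\,\E\Big|\sum_{\Lambda_L}(\eta-\eta')\Big|\geq cL^{1-d/2}.
\]
On the other hand, consider a large cube $D$ and $z\in\Lambda_L$. By~\eqref{e.green} and~\eqref{e.cacc}, the average of $|\nabla G_D(\cdot,\cdot\,;z)|^2$ over $(-L^2,0]\times T$ is at most $CL^{2-2d}$. Use~\eqref{e.resp} and the Efron--Stein inequality in the variables $(\eta(z))_{z\in\Lambda_L}$, and let $D$ increase to $\Zd$. By Fatou's lemma, $\fint_T\E Z^2\lesssim L^{2-d}$.

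The Paley--Zygmund inequality now provides $x\in T$ with $\P(Z(x)\geq cL^{1-d/2})\geq c$. Since $x+\Lambda_L$ does not meet $\Lambda_L$, we have $J_L^\eta(x)=J_L^{\eta'}(x)$. So $Z(x)$ is at most the sum of two variables, each distributed as $|J^\eta(0)-J_L^\eta(0)|$. This proves (iv).
\end{proof}

\section{Translation-covariant Gibbs states in dimensions $d\geq5$}\label{s.height}

\begin{proof}[Proof of Theorem~\ref{t.height}]
When $d\geq5$, $\rho(R)$ decays geometrically along powers of two. By~\eqref{e.macro}, $\phi_{\Lambda_{4R}}(x)$ converges in $L^2(\P)$ to some $\phi_\infty(x)$, and
\[
\E\sup_{\Lambda_R}|\phi_U-\phi_\infty|^2\lesssim\rho(R)^2\qquad\text{for all }U\in\C_R .
\]
For fixed $y$ and large $R$, both $\Lambda_{8R}$ and $\Lambda_{8R}-y$ belong to $\C_R$. Hence $\phi_\infty(x+y)=\phi_\infty(x)\circ\tau_y$ by~\eqref{e.cov}. Let $\mu^\eta$ be the conditional law of $\phi_\infty$ given $\eta$, and let $\kappa^\eta_L$ be that of $(\phi_{\Lambda_L},\phi_\infty)$. Then $\mu^\eta$ is translation covariant. Covering $\Lambda_{L/2}$ as in the proof of Theorem~\ref{t.grad}(iii) gives the upper bound. The middle inequality is Jensen's.

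By~\eqref{e.mean},~\eqref{e.A} and Lemma~\ref{l.max}, almost surely
\[
\max_{U,U'\in\C_R}\Big\langle\sup_{\Lambda_R}|\phi_U-\phi_{U'}|^2\Big\rangle^{1/2}=O(\rho(R)\ln R).
\]
This is summable over $R$. It gives almost sure weak convergence along all side lengths, and the DLR equations pass to the limit.

For the lower bound, fix $z\neq0$ and let $D=\Lambda_N$ with $N$ large. In any environment,~\eqref{e.heat} shows that the whole-space Green's function satisfies $G(0,0;z)\geq c|z|^{2-d}$. By the maximum principle, $(G-G_D)(0,0;z)\lesssim N^{2-d}$. Let $\eta'$ be obtained by resampling $\eta(z)$. Then~\eqref{e.resp} gives, for large $N$,
\[
\E[\langle\phi_D(0)\rangle\,\eta(z)]=\frac\lambda2\,\E\big[G_D(0,0;z)(\eta(z)-\eta'(z))^2\big]\geq c|z|^{2-d}.
\]
The same bound therefore holds for $\phi_\infty$. The variables $\eta(z)$ with $z\notin\Lambda_L$ are orthonormal, and they are orthogonal to $\langle\phi_{\Lambda_L}(0)\rangle$. By Bessel's inequality,
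\[
\E|\langle\phi_\infty(0)\rangle-\langle\phi_{\Lambda_L}(0)\rangle|^2\geq c\sum_{z\notin\Lambda_L}|z|^{4-2d}\geq cL^{4-d}.\qedhere
\]
\end{proof}

\appendix

\section{Qualitative homogenization}\label{s.app}

We prove Proposition~\ref{p.hom}. The argument combines the compactness method of~\cite{AL} with the oscillating test functions of Murat and Tartar~\cite{MT}. Correctors for time-dependent environments are classical (see~\cite{GOS}), and we include the short construction that we need.

\begin{proof}[Proof of Proposition~\ref{p.hom}]
We choose $\kappa$ in Step 2, depending only on $d,c_-,c_+,\beta$. If the proposition fails for this $\kappa$, there are integers $r_n\to\infty$ such that
\begin{equation}\label{e.contra}
\P(N_{r_n}(\xi)<1/n)\geq1/4 .
\end{equation}
We pass to subsequences without relabelling.

\emph{Step 1: correctors.} Let $\b:=V''(\xi)$, viewed as a diagonal matrix. On $L^2(\P)$, define $\nabla_jf:=f\circ\tau_{\e_j}-f$, and let $\partial_t$ be the skew-adjoint generator of the time shifts. For $v\in\R^d$, the equation
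\begin{equation}\label{e.corr}
r_n^{-2}\chi_n-\partial_t\chi_n-\nabla\cdot g_n=0,\qquad g_n:=\b(v+\nabla\chi_n),
\end{equation}
has a unique solution, because $r_n^{-2}-\nabla\cdot\b\nabla$ is bounded, symmetric and coercive. Testing with $\chi_n$ gives
\begin{equation}\label{e.energy}
r_n^{-2}\E\chi_n^2+\E\big[(v+\nabla\chi_n)\cdot\b(v+\nabla\chi_n)\big]=v\cdot\E g_n .
\end{equation}
Hence $\chi_n/r_n$ and $\nabla\chi_n$ are bounded in $L^2$. Along a subsequence, $\nabla\chi_n$ converges weakly to some $\Theta$, which is linear in $v$ and has mean zero. Put $g:=\b(v+\Theta)$.

We claim that $\E[g\cdot\Theta]=0$. Let $\Pi_\delta$ be the spectral projection of the spatial shifts onto the frequencies of modulus greater than $\delta$. It commutes with $\nabla$ and $\partial_t$, and $\|\Pi_\delta\chi_n\|_2\lesssim\delta^{-1}\|\nabla\chi_n\|_2$. A weak limit $\chi^\delta$ of $\Pi_\delta\chi_n$ satisfies $\nabla\chi^\delta=\Pi_\delta\Theta$ and $-\partial_t\chi^\delta=\nabla\cdot\Pi_\delta g$. Testing with $\chi^\delta$ gives $\E[g\cdot\Pi_\delta\Theta]=0$. By ergodicity, $\Pi_\delta\Theta\to\Theta$ as $\delta\to0$, which proves the claim.

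The right side of~\eqref{e.energy} therefore tends to $\E[(v+\Theta)\cdot\b(v+\Theta)]$. Together with weak convergence, this forces
\[
\nabla\chi_n\to\Theta\quad\text{and}\quad\chi_n/r_n\to0\qquad\text{in }L^2(\P).
\]
Define the matrix $\a_*$ by $\a_*v:=\E g$. The claim shows that $v\cdot\a_*v\geq c_-|v|^2$ and $|\a_*v|\leq C(c_-,c_+)|v|$.

\emph{Step 2: compactness.} Extend all these variables to stationary fields on $\R\times\Zd$. Write $r=r_n$ and $\psi_r(t,x):=\psi(t/r^2,x/r)$. By Step 1 and the mean ergodic theorem, along a subsequence the following hold almost surely, for $v=\e_1,\dots,\e_d$:
\begin{itemize}
\item $\fint_{Q_r}(r^{-2}\chi_n^2+|\nabla\chi_n-\Theta|^2)\to0$;
\item $\fint_{Q_r}\psi_rg\to\a_*v\fint_{[-1,0]\times[-1,1]^d}\psi$ for every continuous $\psi$;
\item $\fint_{Q_r}(1+|\Theta|^2)\mathbf 1_{\{|\Theta|+|\xi|>M\}}$ converges to its expectation for every integer $M$.
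\end{itemize}
By~\eqref{e.contra}, there is a realisation for which these limits hold and $N_{r_n}(\xi)\to0$ along a further subsequence. We fix it. There are then fields $\zeta_{1,n},\zeta_{2,n}$ with $\fint_{Q_r}|\zeta_{k,n}-\xi|\to0$, and solutions $u_n$ in $Q_r$ for $\a_n:=\a[\zeta_{1,n},\zeta_{2,n}]$, such that
\begin{equation}\label{e.bad}
0\leq u_n\leq1,\qquad\osc_{Q_{\kappa r}}u_n>\kappa^\beta .
\end{equation}
The function $V''$ is bounded, and uniformly continuous on compact sets. With the first and third limits above, this implies
\begin{equation}\label{e.pert}
\fint_{Q_r}|(\a_n-\b)(v+\nabla\chi_n)|^2\to0 .
\end{equation}

Rescale $Q_r$ to the unit cylinder. By~\eqref{e.holder}, a subsequence of $u_n$ converges locally uniformly on $(-1,0]\times(-1,1)^d$ to some $u$. By~\eqref{e.cacc}, we may assume that $r\nabla u_n$ and $r\a_n\nabla u_n$ converge weakly in $L^2_{\mathrm{loc}}$ to $\nabla u$ and to some $J$. Then $\partial_tu=\nabla\cdot J$.

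To identify $J$, we combine the equation for $u_n$ with~\eqref{e.corr}:
\[
\partial_t(u_n\chi_n)=\chi_n\nabla\cdot\a_n\nabla u_n-u_n\nabla\cdot g_n+r^{-2}u_n\chi_n .
\]
Multiply by $r\psi_r$, where $\psi$ is smooth and compactly supported in the open unit cylinder. Average over $Q_r$ and integrate by parts. Each term in which $\chi_n$ is not differentiated is at most $C_\psi(r^{-2}\fint_{Q_r}\chi_n^2)^{1/2}$, and so tends to zero. What remains is
\[
r\fint_{Q_r}\Big(\psi_r\big(g_n\cdot\nabla u_n-\a_n\nabla u_n\cdot\nabla\chi_n\big)+\sum_jg_{n,j}\,u_n(\cdot+\e_j)\nabla_j\psi_r\Big)\to0 .
\]
We have
\[
g_n\cdot\nabla u_n-\a_n\nabla u_n\cdot\nabla\chi_n=v\cdot\a_n\nabla u_n+(\b-\a_n)(v+\nabla\chi_n)\cdot\nabla u_n .
\]
Using~\eqref{e.pert} and the weak convergence of $g_n$, we obtain $\int\psi\,v\cdot J+\int u\,\a_*v\cdot\nabla\psi=0$. Thus $J=\a_*^{T}\nabla u$.

So $u$ solves a uniformly parabolic equation with constant coefficients, and $0\leq u\leq1$. For $\kappa\leq\frac14$, its oscillation on $[-\kappa^2,0]\times[-\kappa,\kappa]^d$ is at most $C_0\kappa$, with $C_0=C_0(d,c_-,c_+)$. If $\kappa$ was chosen so that $C_0\kappa<\kappa^\beta$, this contradicts~\eqref{e.bad}.
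\end{proof}

\end{document}
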